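\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\bn}{\mathbf{n}}
\allowdisplaybreaks

\begin{document}

\title{Noisy Private Information Retrieval:\\ A Short Proof of the Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the private retrieval of one of $M$ messages from $N$ replicated databases that answer over orthogonal noisy channels. Banawan and Ulukus gave an upper and a lower bound on the capacity of this problem for all $M$ and $N$, and showed that the two agree for $M=2$ and $M=3$. We give a short, self-contained proof of all three statements. The upper bound follows from one inequality on the information carried by a single database. The lower bound follows from a two-step construction of the queries, which has no rounds and needs no induction. The agreement of the bounds follows from integrating the converse inequality between successive water-filling levels, which replaces the analysis of the corner points of a linear program. The same levels evaluate the max-min upper bound for every $M$.
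\end{abstract}

\section{Introduction}
In private information retrieval (PIR), which goes back to Chor et al.~\cite{Chor}, a user downloads one of $M$ messages from $N$ databases and hides the index of that message from each of them. Sun and Jafar \cite{SJ} showed that the best ratio of message length to download over noiseless links is $(1+\frac1N+\cdots+\frac1{N^{M-1}})^{-1}$. Later works treat, among other variants, coded storage \cite{BUcoded}, collusion patterns \cite{YLK}, prescribed traffic ratios \cite{BUasym}, wiretapped links \cite{BUwtc}, and Gaussian multiple access channels \cite{SC}.

Banawan and Ulukus \cite{BU} introduced noisy PIR (NPIR), in which each answer passes through its own memoryless channel. Their main result is a pair of capacity bounds that depend on the channels only through their capacities and that meet for $M=2,3$. The existing proof is spread over three papers. The converse in \cite{BU} uses three lemmas, the last of which is a sixteen-step chain of relations among subsets of the answers. The scheme is a ten-step procedure that runs in rounds, and its decodability and its counts are taken from \cite{BUasym}. For the agreement of the bounds, \cite{BU} refers to \cite{BUwtc}, which reduces the question to the corner points of the linear program studied in \cite{BUasym}. We know of no later simplification.

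In this paper, we prove the same result using only basic properties of entropy and the point-to-point channel coding theorem. There are three changes.
\begin{enumerate}
\item The converse tracks the most informative \emph{single} database instead of the joint information in all answers. This quantity is unaffected by the desired index, so subsets of databases and per-letter noise entropies never appear.
\item The user fixes \emph{all} side information first and attaches the desired bits afterwards. The difference equations of \cite{BU} then only say that two counts are equal, and decoding takes one subtraction per bit.
\item An explicit sequence of water levels gives both the weights with which to add the converse inequalities and the parameters of the best scheme. No corner points have to be found.
\end{enumerate}

Several ingredients come from earlier work. Revealing the messages one at a time while switching the desired index is the method of \cite{SJ}; see \cite[Lemma~1]{Tian} for a compact noiseless version. Bounding the weaker databases by their traffic is from \cite{BUasym}. Sums of randomly permuted bits are from \cite{SJ}. Our queries have the same structure as those of \cite{BUasym,BU}, including the merging of single bits into longer sums; what changes is their construction and verification. Non-recursive schemes for symmetric traffic appear in \cite{BEP,TSC}, and \cite{YLK} uses linear programming duality to match bounds in a different PIR problem. We have not seen the water-filling argument elsewhere. The separate multiple access results of \cite{BU} are not considered here.

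\section{System Model}
We use the model of \cite{BU}. Each of $N$ databases stores $W=W_{1:M}$, where $M\ge2$ and the messages are independent and uniform on $\mathbb{F}_2^L$. To obtain $W_i$, the user sends queries $Q^{[i]}_{1:N}$ that are independent of $W$. Database $n$ computes from $(Q_n^{[i]},W)$ an answer $A_n^{[i]}$ of length $t_n$ and sends it over a discrete memoryless channel of capacity $C_n$. The user receives $\tilde A_n^{[i]}$. The $N$ channels act independently. We write $\bc=(C_1,\dots,C_N)$, order the databases so that $C_1\ge\dots\ge C_N$, and set $1/0=\infty$.

The privacy constraint is
\begin{align}\label{privacy}
(Q_n^{[i]},A_n^{[i]},W)\sim(Q_n^{[j]},A_n^{[j]},W)\quad\text{for all } n,i,j.
\end{align}
The reliability constraint is that $W_i$ be decoded from $(Q^{[i]}_{1:N},\tilde A^{[i]}_{1:N})$ with error probability at most $P_e$, where $P_e\to0$ as $L\to\infty$. By Fano's inequality,
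\begin{align}\label{fano}
H(W_i\mid Q^{[i]}_{1:N},\tilde A^{[i]}_{1:N})\le L-L',\qquad L'=(1-P_e)L-1 .
\end{align}
Let $t=\sum_n t_n$. The traffic ratios $\tau_n=t_n/t$ form a vector $\bt$ in the probability simplex $\mathbb{T}$. The capacity $C_{\rm PIR}(\bc)$ is the supremum of $\lim L/t$ over sequences of private and reliable schemes. In \cite{BU}, $\bt$ is constant along the sequence. Our scheme has this property, and our converse does not need it.

We use two standard facts about a discrete memoryless channel of capacity $C$. First, $I(X^t;Y^t)\le tC$ for every input distribution \cite[Lemma~7.9.2]{CT}. Second, at every rate below $C$ there are codes whose maximal error probability tends to zero with the block length \cite[Theorem~7.7.1]{CT}.

\section{Main Results and Discussions}
The following are Theorem~1, Theorem~2 and Corollary~1 of \cite{BU}. For $\bt\in\mathbb{T}$ and $0\le k\le N$, let $\theta(k)=\sum_{n>k}\tau_nC_n$.

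\begin{theorem}[Upper bound]\label{thm1}
For all $M$, $N$ and $\bc$,
\begin{align}\label{ub}
C_{\rm PIR}(\bc)\le\bar C(\bc)=\max_{\bt\in\mathbb{T}}\ \min_{n_1,\dots,n_{M-1}\in\{1,\dots,N\}}
\frac{\theta(0)+\sum_{m=1}^{M-1}\frac{\theta(n_m)}{n_1\cdots n_m}}{1+\sum_{m=1}^{M-1}\frac1{n_1\cdots n_m}} .
\end{align}
\end{theorem}

The proof is in Section~\ref{converse}.

\begin{theorem}[Lower bound]\label{thm2}
Let $\bn=(n_0,\dots,n_{M-1})$ satisfy $1\le n_0\le\dots\le n_{M-1}\le N$. Put $n_{-1}=0$ and $\cs=\{\ell\ge0:n_\ell>n_{\ell-1}\}$. For $\ell\in\cs$, let $\xi_\ell=\prod_{s\in\cs\setminus\{0,\ell\}}\binom{M-2}{s-1}$. Define $y_0[1]=\xi_0$, $y_\ell[k]=0$ for $k\le\ell$, and, for $\max\{2,\ell+1\}\le k\le M$,
\begin{align}\label{rec}
y_\ell[k]=\sum_{j\in\cs}(n_j-n_{j-1})\,y_j[k-1]-y_\ell[k-1]+n_0\xi_\ell\,\mathbf 1\{\ell\ge2,\ k=\ell+1\}.
\end{align}
Then
\begin{align}\label{lb}
C_{\rm PIR}(\bc)\ge R(\bn,\bc)=
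\frac{\sum_{\ell\in\cs}(n_\ell-n_{\ell-1})\sum_{k=1}^M\binom{M-1}{k-1}y_\ell[k]}
{\sum_{\ell\in\cs}\sum_{n=n_{\ell-1}+1}^{n_\ell}\frac1{C_n}\sum_{k=1}^M\binom Mk y_\ell[k]} .
\end{align}
\end{theorem}

The proof is in Section~\ref{achievability}. Equation \eqref{rec} combines the three difference equations of \cite{BU} in one line. The products in \cite{BU} formally contain a factor for $s=0$, which must be read as $1$ and is omitted here.

\begin{corollary}[Capacity for two and three messages]\label{cor}
For $M=2,3$ and every $N$, we have $\max_{\bn}R(\bn,\bc)=C_{\rm PIR}(\bc)=\bar C(\bc)$, and
\begin{align}\label{cap}
C_{\rm PIR}(\bc)=\begin{cases}
\displaystyle\max_{n_0,n_1}\ \frac{n_0n_1}{\sum_{n=1}^{n_0}\frac{n_0+1}{C_n}+\sum_{n=n_0+1}^{n_1}\frac{n_0}{C_n}},&M=2,\\[4mm]
\displaystyle\max_{n_0,n_1,n_2}\ \frac{n_0n_1n_2}{\sum_{n=1}^{n_0}\frac{n_0n_1+n_0+1}{C_n}+\sum_{n=n_0+1}^{n_1}\frac{n_0n_1+n_0}{C_n}+\sum_{n=n_1+1}^{n_2}\frac{n_0n_1}{C_n}},&M=3,
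\end{cases}
\end{align}
where each $n_j$ ranges over $\{1,\dots,N\}$ and empty sums are zero.
\end{corollary}

The proof is in Section~\ref{optimality}.

\begin{remark}
The proof also gives an explicit rule. Start from $E_1=1/C_1$ and solve $\sum_n(E_{m+1}-1/C_n)^+=E_m$ repeatedly. Then $\bar C(\bc)=1/E_M$ for every $M$ (Remark~\ref{equality}). For unit capacities, $E_{m+1}=1+E_m/N$, which gives the formula of \cite{SJ}. For two binary symmetric channels with crossover probabilities $0.1$ and $0.2$, we get $(E_1,E_2,E_3)\approx(1.883,3.681,4.580)$. The capacity for three messages is therefore $1/E_3\approx0.2183$, as computed in \cite{BU}.
\end{remark}

\section{Converse Proof}\label{converse}
For $0\le m\le M$, define
\begin{align}
u_n(m)=I(W;\tilde A_n^{[i]}\mid Q_n^{[i]},W_{1:m}),\qquad v_m=\max_n u_n(m).
\end{align}
By \eqref{privacy}, the law of $(Q_n^{[i]},\tilde A_n^{[i]},W)$ does not depend on $i$, so neither does $u_n(m)$. Clearly $v_M=0$. Data processing gives $u_n(m)\le I(A_n^{[i]};\tilde A_n^{[i]})\le t_nC_n$.

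\begin{lemma}[One-step inequality]\label{lem1}
For $0\le m<M$, we have $L'+v_{m+1}\le\sum_{n=1}^N u_n(m)$.
\end{lemma}

\begin{proof}
Take $i=m+1$, and write $Q$ and $\tilde A$ for all the queries and all the received strings. For any database $j$,
\begin{align}
L'+u_j(m+1)&\le I(W_{m+1};Q,\tilde A\mid W_{1:m})+I(W;Q,\tilde A\mid W_{1:m+1})\label{s1}\\
&=H(\tilde A\mid Q,W_{1:m})-H(\tilde A\mid Q,W)\label{s2}\\
&\le\sum_{n}\Big[H(\tilde A_n\mid Q_n,W_{1:m})-H(\tilde A_n\mid Q_n,W)\Big]=\sum_n u_n(m).\label{s3}
\end{align}
Here \eqref{s1} uses \eqref{fano} and the fact that $(Q_j,\tilde A_j)$ is part of $(Q,\tilde A)$. Step \eqref{s2} is the chain rule together with the independence of $Q$ and $W$. In \eqref{s3}, the first entropy is bounded by subadditivity and by dropping conditions. The second splits exactly, because given $(Q,W)$ the $\tilde A_n$ are independent and the law of $\tilde A_n$ depends only on $(Q_n,W)$.
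\end{proof}

In Lemma~\ref{lem1}, bound $u_n(m)$ by $v_m$ for $n\le k$ and by $t_nC_n$ for $n>k$. With $r=L'/t$ and $w_m=v_m/t$, we obtain
\begin{align}\label{system}
\begin{aligned}
r+w_1&\le\theta(0),\\
r+w_{m+1}&\le k\,w_m+\theta(k)\qquad(1\le m<M,\ 1\le k\le N),\\
w_M&=0.
\end{aligned}
\end{align}
Given $n_1,\dots,n_{M-1}$, take $k=n_m$ in the $m$th inequality of the second line and divide it by $n_1\cdots n_m$. Add all of these to the first line. The $w_m$ cancel, leaving
\begin{align}\label{tele}
r\Big(1+\sum_{m=1}^{M-1}\frac1{n_1\cdots n_m}\Big)\le\theta(0)+\sum_{m=1}^{M-1}\frac{\theta(n_m)}{n_1\cdots n_m}.
\end{align}
Hence $L'/t\le\bar C(\bc)$. Since $L'/L\to1$, Theorem~\ref{thm1} follows.\hfill$\square$

\section{Achievability Proof}\label{achievability}
A \emph{sum of type} $T\subseteq\{1,\dots,M\}$ is a modulo-2 sum of one bit from each message in $T$. It is a \emph{$k$-sum} if $|T|=k$. The empty sum is $0$.

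\subsection{Motivating Example: $M=4$, $N=2$}
Take $\bn=(1,1,2,2)$, so that $y_0=(2,0,0,1)$ and $y_2=(0,0,1,0)$. Denote the permuted bits of the four messages by $a_j,b_j,c_j,d_j$, and suppose that the first message is desired. In Step~1 of Table~\ref{tab}, the user requests side information only. In Step~2, each database receives the side information of the other one, with a new desired bit added to each sum. For database~2, the single bits are first merged into pairs. Database~1 also supplies two desired bits directly. Each database sees distinct bits, and equally many sums of all types of a given size.

\begin{table}[h]
\centering
\caption{Queries for $M=4$, $N=2$, $\bn=(1,1,2,2)$.}\label{tab}
\medskip
\begin{tabular}{|c|c|c|}\hline
&Database 1&Database 2\\\hline
Step 1&$b_1,\ b_2,\ c_1,\ c_2,\ d_1,\ d_2$&$b_3+c_3+d_3$\\\hline
Step 2&$a_1,\ a_2,\ a_3+b_3+c_3+d_3$&$a_4+b_1+c_1,\ a_5+b_2+d_1,\ a_6+c_2+d_2$\\\hline
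\end{tabular}
\end{table}

\subsection{General Achievable Scheme}
Only databases $1,\dots,n_{M-1}$ are used. We may assume that their capacities are positive, since otherwise $R(\bn,\bc)=0$. Database $n$ belongs to \emph{group} $\ell$ if $n_{\ell-1}<n\le n_\ell$, and we then write $z_n[k]=y_\ell[k]$. In this notation, the first two terms on the right of \eqref{rec} equal $\sum_{j\ne n}z_j[k-1]$. Put
\begin{align}
D_n=\sum_{k=1}^M\binom Mk z_n[k],\qquad L^*=\sum_n\sum_{k=1}^M\binom{M-1}{k-1}z_n[k],
\end{align}
so that $R(\bn,\bc)=L^*/\sum_n(D_n/C_n)$.

We first take messages of $L^*$ bits and noiseless links. The user relabels the bits of the messages by $M$ private, independent, uniform permutations. To retrieve $W_i$, it makes the following requests, choosing the labels by any fixed rule.
\begin{enumerate}
\item \emph{Side information.} From each database $n$, request $z_n[|T|]$ sums of each nonempty type $T\not\ni i$. No bit is used twice in this step, even at different databases.
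\item \emph{Desired bits.} For database $n$ in group $\ell$, list the Step~1 sums of all the \emph{other} databases.
\begin{itemize}
\item If $\ell=0$, append $\xi_0$ empty sums to the list.
\item If $\ell\ge2$, merge the $1$-sums of the list into $\ell$-sums, $n_0\xi_\ell$ of each $\ell$-element type $T\not\ni i$. Then delete the sums that have fewer than $\ell$ terms.
\end{itemize}
Add a new bit of $W_i$ to each sum in the list, and request the results from database $n$.
\end{enumerate}
The merging uses each $1$-sum exactly once. Indeed, $1$-sums come only from group~0, so each undesired message has $n_0\xi_0$ of them, and the merging needs $\binom{M-2}{\ell-1}n_0\xi_\ell=n_0\xi_0$.

Now count the sums in the list that have a given type $T\not\ni i$ with $|T|=k-1$. There are none if $k\le\ell$, and there are $\xi_0$ if $k=1$ and $\ell=0$. Otherwise their number is the right side of \eqref{rec}. In every case it is $z_n[k]$. Together with Step~1, this shows:
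\begin{quote}
$(*)$ \emph{Database $n$ is asked for exactly $z_n[|T|]$ sums of every nonempty type $T$, and no bit occurs twice in its query.}
\end{quote}
In particular, database $n$ returns $D_n$ bits. Each message occurs in $L^*$ sums in total, so the construction never runs out of bits, and it uses every bit of $W_i$.

\subsection{Privacy, Reliability, and Achievable Rate}
\paragraph{Privacy:} Each query lists its sums by type, in a fixed order of the types. By $(*)$, the resulting sequence of types does not depend on $i$, and the labels taken from each message are distinct. A uniform permutation maps a fixed list of distinct labels to a uniform list of distinct positions. Hence the law of $Q_n^{[i]}$ does not depend on $i$. The query is independent of $W$, and the answer, including the encoding below, is a fixed function of the query and $W$. This gives \eqref{privacy}.

\paragraph{Reliability:} Each Step~2 sum is one bit of $W_i$ plus some Step~1 sums. Subtracting the latter recovers all of $W_i$.

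\paragraph{Achievable rate:} For noisy links, split each message into $\nu$ blocks of $L^*$ bits and apply the same queries to every block. Fix rational numbers $\beta_n>D_n/C_n$, and let $\nu\to\infty$ through multiples of their denominators. (Other message lengths are padded with a bounded number of zeros.) Database $n$ sends its $\nu D_n$ bits with a channel code of length $t_n=\nu\beta_n$, whose rate is below $C_n$. By the coding theorem and the union bound, all answers are decoded correctly with probability tending to one. The retrieval rate is $L^*/\sum_n\beta_n$. Letting $\beta_n\downarrow D_n/C_n$ proves Theorem~\ref{thm2}.\hfill$\square$

\section{Optimality for Two and Three Messages}\label{optimality}
If $C_1=0$, all rates are zero, so assume $C_1>0$. For $s\ge0$, define
\begin{align}
P(k)=\sum_{n\le k}\frac1{C_n},\qquad\kappa(s)=\#\Big\{n:\frac1{C_n}\le s\Big\},\qquad G(s)=\int_0^s\kappa(x)\,dx=s\,\kappa(s)-P(\kappa(s)).
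\end{align}
Equivalently, $G(s)=\sum_n(s-1/C_n)^+$, the volume of water at level $s$ above floors of heights $1/C_n$. The function $G$ is an increasing bijection from $[1/C_1,\infty)$ onto $[0,\infty)$. Put $E_0=0$, and define $E_{m+1}\ge1/C_1$ by
\begin{align}\label{levels}
G(E_{m+1})=E_m .
\end{align}
Then $E_1=1/C_1>E_0$, so by induction all the gaps $\lambda_m=E_m-E_{m-1}$ are positive.

\begin{lemma}[Water-filling bound]\label{lem2}
For every $M$, we have $\bar C(\bc)\le1/E_M$.
\end{lemma}

\begin{proof}
Fix $\bt$, and let $r$ be the minimum in \eqref{ub}. Put $w_M=0$ and, for $m=M-1,\dots,1$, put $w_m=\max_{1\le k\le N}\,(r+w_{m+1}-\theta(k))/k$, with maximizer $n_m$. Then $w_1=\sum_{m=1}^{M-1}(r-\theta(n_m))/(n_1\cdots n_m)$, and \eqref{tele} for these $n_m$ reads $r+w_1\le\theta(0)$. Thus \eqref{system} holds.

On $[0,E_1)$ we have $\kappa=0$, and we integrate the first line of \eqref{system} over this interval. On $[E_m,E_{m+1})$ with $m\ge1$, we integrate the $m$th inequality of the second line with $k=\kappa(s)\ge1$. By \eqref{levels}, the integral of $\kappa$ over this interval is $G(E_{m+1})-G(E_m)=\lambda_m$. So, with $\lambda_0w_0=0$,
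\begin{align}
\lambda_{m+1}r+\lambda_{m+1}w_{m+1}\le\lambda_mw_m+\int_{E_m}^{E_{m+1}}\theta(\kappa(s))\,ds,\qquad0\le m<M.
\end{align}
When we add these, the $w_m$ cancel again. Since $\theta(\kappa(s))$ is the sum of $\tau_nC_n$ over those $n$ with $1/C_n>s$,
\[
rE_M\le\int_0^{E_M}\theta(\kappa(s))\,ds=\sum_n\tau_nC_n\min\Big\{E_M,\frac1{C_n}\Big\}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $M\le3$, every $\xi_\ell$ equals $1$. Let $Z$ be the total number of Step~1 sums, so that $L^*=\sum_nD_n-Z$. A database in group~1 returns its own Step~1 sums and one sum for each Step~1 sum of the others, so $D_n=Z$. A database in group~0 returns one more, so $D_n=Z+1$.

For $M=2$, we have $Z=n_0$ and hence $L^*=n_0n_1$. For $M=3$, Step~1 has $2n_0$ single bits, and its number of $2$-sums is $n_0(n_0-1)+(n_1-n_0)n_0=n_0(n_1-1)$. Thus $Z=n_0n_1+n_0$. A database in group~2 has no Step~1 sums, and its list contains all these $2$-sums and $n_0$ merged ones, so $D_n=n_0n_1$. Hence
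\[
L^*=(n_1-1)Z+n_0+(n_2-n_1)n_0n_1=n_0n_1n_2.
\]
In both cases, $R(\bn,\bc)$ is the fraction in \eqref{cap}, and its denominator equals
\begin{align}
\Delta(\bn)=\sum_{j=0}^{M-1}n_0\cdots n_{j-1}\,P(n_j).
\end{align}

Choose $n_j=\kappa(E_{j+1})$, which is non-decreasing in $j$. Then \eqref{levels} says that $P(n_j)=n_jE_{j+1}-E_j$, and the sum telescopes to
\begin{align}\label{delta}
\Delta(\bn)=n_0\cdots n_{M-1}\,E_M .
\end{align}
Theorems~\ref{thm2} and~\ref{thm1} and Lemma~\ref{lem2} now give
\begin{align}
\frac1{E_M}=R(\bn,\bc)\le C_{\rm PIR}(\bc)\le\bar C(\bc)\le\frac1{E_M},
\end{align}
so equality holds throughout.

Finally, tuples that are not non-decreasing do not raise the maximum in \eqref{cap}. For any tuple, the coefficient of each $1/C_n$ in the denominator of \eqref{cap} is at least its coefficient in $\Delta(\bn)$. Also, $n_jE_{j+1}-P(n_j)\le G(E_{j+1})=E_j$, so $\Delta(\bn)\ge n_0\cdots n_{M-1}E_M$.
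\end{proof}

\begin{remark}\label{equality}
Although it is not needed above, Lemma~\ref{lem2} is an equality for every $M$. Keep $n_j=\kappa(E_{j+1})$, and put $r=1/E_M$, $\alpha_j=r/(n_j\cdots n_{M-1})$ and $w_m=\sum_{j=m}^{M-1}\alpha_j$. Let $\tau_n=\sum_{j:\,n_j\ge n}\alpha_j/C_n$. Identity \eqref{delta} holds for every $M$ and gives $\sum_n\tau_n=1$. Since $\sum_{j\ge m}n_j\alpha_j=r+w_{m+1}$, we have $\theta(0)=r+w_1$ and
\[
kw_m+\theta(k)\ge\sum_n\min\{w_m,\tau_nC_n\}\ge\sum_{j\ge m}n_j\alpha_j=r+w_{m+1}.
\]
So \eqref{system} holds, and \eqref{tele} gives $\bar C(\bc)\ge1/E_M$.
\end{remark}

\section{Conclusion}
In this paper, we reproved the NPIR capacity bounds of \cite{BU} for all $M$, $N$ and all channels, together with their agreement for $M=2,3$. One inequality gives the upper bound when it is summed, and gives the explicit value $1/E_M$ when it is integrated. One counting identity verifies the scheme. The channels enter only through $I(X^t;Y^t)\le tC$ and through separate channel codes at the databases. As in \cite{BU}, the exact capacity for $M\ge4$ and general $\bc$ is not determined here.

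\end{document}
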